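\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\hB}{\widehat{\mathbb{B}}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title[Sub-Riemannian surface measure in a single chart]
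{The surface measure of sub-Riemannian hypersurfaces, computed in a single chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Don and Magnani for the spherical Federer density, and hence for the spherical measure, of $C^1$ hypersurfaces in equiregular sub-Riemannian manifolds. The proof uses one chart, in which the hypersurface is flat and small balls lie between two concentric balls of the nilpotent approximation. We also show that the characteristic set is negligible, so that the area formula holds on every Borel set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A hypersurface in a sub-Riemannian manifold can be measured in two ways. One may integrate a density built from its normal, as in the theory of perimeter, or one may cover it by small metric balls. Comparing the two measures is a basic problem of sub-Riemannian Geometric Measure Theory.

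For stratified groups the problem has a long history, which includes the work of B.~Franchi, R.~Serapioni and F.~Serra Cassano on sets of finite perimeter, \cite{FSSC01,FSSC03}. V.~Magnani showed that the derivative of a measure with respect to the spherical measure is its \emph{Federer density}, which involves all small balls containing a point, \cite{Mag15}, see also \cite{LM}. He computed this density for the perimeter in stratified groups in \cite{Mag17}. For manifolds, where the perimeter was studied in \cite{AGM}, the comparison was carried out by S.~Don and V.~Magnani, \cite{DM}. The purpose of this paper is to give a simpler proof of their result.

Let $(M,\cD,g,\omega)$ be a sub-Riemannian manifold with a volume form $\omega$, and let $g$ also denote a Riemannian extension of its metric. An embedded $C^1$ hypersurface $\Sigma$ with unit normal $\nu$ carries the measure
\begin{equation}\label{eq:sigma}
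\sigma^{SR}_\Sigma(A)=\int_{\Sigma\cap A}\|\omega\|_g\,|\nu_\cD|_g\,\dd\sigma_g ,
\end{equation}
where $\nu_\cD$ is the horizontal part of $\nu$ and $\sigma_g$ is the Riemannian area. Its Federer density $\cs^{Q-1}$ (Definition~\ref{def:spherical}) is expressed through the \emph{spherical factor} $\beta_{d,g}$ (Definition~\ref{def:beta}). The following statement is the main result of \cite{DM}, where it is Theorem~1.2. We prove it in Theorem~\ref{th:main}.

\begin{theorem}[Density formula]\label{th:mainIntro}
Let $\Sigma$ be an embedded $C^1$ hypersurface in a sub-Riemannian measure manifold $(M,\cD,g,\omega)$. If $p\in\Sigma$ is regular for $M$ and noncharacteristic for $\Sigma$, then
\[
\cs^{Q-1}(\sigma^{SR}_\Sigma,p)=\|\omega(p)\|_g\,\beta_{d,g}(\nu_\cD(p)).
\]
\end{theorem}

The proof in \cite{DM} has three parts. A theorem on changes of exponential coordinates shows that $\beta_{d,g}$ does not depend on the frame. Next, the diameter of a small ball is shown to be close to twice its radius, locally uniformly in the center. This rests on a convergence theorem for families of distances, on a nilpotent approximation that is uniform in the base point, and on degree theory. Finally, a double blow-up is performed in a frame aligned with the normal, by compactness and convergence of characteristic functions. M.~Di Marco, G.~Somma and D.~Vittone have since obtained the diameter estimate, in a sharper and more general form, by calibrations, \cite{DSV}. To our knowledge, the shortest proof available so far consists of \cite{DM} with its second part replaced by \cite{DSV}.

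We replace all three parts with one comparison of balls. The shear that flattens $\Sigma$ along its horizontal normal tends to the identity under the dilations. It can therefore be absorbed into the chart, at no cost for the approximation of the distance. In the new chart $\Sigma$ is \emph{exactly} a dilation invariant hyperplane $\Pi$, and $\sigma^{SR}_\Sigma$ is Lebesgue measure on $\Pi$ times a continuous function. Moreover, each small ball containing $p$ satisfies
\begin{equation}\label{eq:idea}
\hB(z,(1-\ep)r)\subset\B(z,r)\subset\hB(z,(1+\ep)r),
\end{equation}
where $\hB$ denotes the balls of the nilpotent approximation at the \emph{fixed} point $p$. The Federer density involves no other balls, so the base point never has to move. The measure and the diameter of $\B(z,r)$ are both read off from \eqref{eq:idea}, and Theorem~\ref{th:mainIntro} follows by scaling. Since the argument works in any frame, the invariance of $\beta_{d,g}$ becomes a corollary.

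Integrating the density gives the area formula, proved in Section~\ref{sect:area}.

\begin{theorem}[Area formula]\label{th:areaIntro}
Let $\Sigma$ be an embedded $C^1$ hypersurface in an equiregular sub-Riemannian measure manifold of Hausdorff dimension $Q$. The characteristic set of $\Sigma$ is $\cS^{Q-1}$ negligible, and every Borel set $A\subset\Sigma$ satisfies
\begin{equation}\label{eq:area}
\sigma^{SR}_\Sigma(A)=\int_A\|\omega(q)\|_g\,\beta_{d,g}(\nu_\cD(q))\,\dd\cS^{Q-1}(q).
\end{equation}
\end{theorem}

In \cite[Theorem~1.6]{DM} the negligibility of the characteristic points of $A$ is a hypothesis, whose validity is left for further study. We verify it by a packing argument, which the rest of the proof does not need. Negligibility was proved by Z.~M.~Balogh in Heisenberg groups, \cite{Bal}, and by Magnani in stratified groups, \cite{Mag06}. M.~Karmanova and S.~Vodopyanov obtained related results for level sets of contact mappings of Carnot manifolds, \cite{KV09,KV11}.

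Apart from Chow's theorem, the only result of sub-Riemannian geometry that we use is the classical nilpotent approximation at one point, Theorem~\ref{th:nilp}. It is taken as known in \cite{DM} as well. The auxiliary theorems of \cite{DM}, which have their own interest, are neither used nor reproved. Writing $\Sigma$ as a graph in the direction of the horizontal normal is an idea that we take from \cite{Mag17,DM}. The differentiation argument in Section~\ref{sect:diff} is that of \cite{Fed,Mag15}, and is included to keep the paper self-contained.

\section{Basic notions and classical results}

\subsection{Sub-Riemannian measure manifolds and hypersurfaces}

We work in the setting of \cite{DM}. Thus $M$ is a smooth, connected, oriented manifold of dimension $n$, $\cD$ is a bracket generating family of smooth horizontal vector fields, $g$ is the metric on the horizontal spaces $\cD_q$, and $\omega$ is a positive volume form. We call $(M,\cD,g,\omega)$ a \emph{sub-Riemannian measure manifold}. We fix a Riemannian extension of $g$, with the same name, and write $\vol(E)=\int_E\omega$.

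The distance $d$ is the infimum of the lengths of horizontal curves. By Chow's theorem it is finite and induces the topology of $M$. Open and closed balls of radius $r>0$ are denoted by $B(q,r)$ and $\B(q,r)$. If $\B(q,r)\ne M$, then by connectedness some point has distance exactly $r$ from $q$. Hence
\begin{equation}\label{eq:rough}
r\le\diam\B(q,r)\le2r\qquad\text{whenever }\B(q,r)\neq M.
\end{equation}

\begin{definition}[Regular points and weights]
Set $\cD^1=\cD$ and $\cD^{k+1}=\cD^k+[\cD,\cD^k]$. A point $p$ is \emph{regular} if all the dimensions $n_k=\dim\cD^k_q$ are constant for $q$ near $p$, and $M$ is \emph{equiregular} if they are constant on $M$. At a regular point we set $n_0=0$, $m=n_1$, $w_i=k$ for $n_{k-1}<i\le n_k$, and $Q=w_1+\dots+w_n$.
\end{definition}

In the equiregular case $Q$ is the Hausdorff dimension of $M$, \cite{Mit}.

\begin{definition}[Horizontal normal and surface measure]
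Let $\Sigma\subset M$ be an embedded $C^1$ hypersurface with unit normal $\nu$. The \emph{horizontal normal} $\nu_\cD(q)$ is the orthogonal projection of $\nu(q)$ onto $\cD_q$. The points where it vanishes are \emph{characteristic}, and form the set $C_\Sigma$. The \emph{surface measure} is the Borel measure \eqref{eq:sigma} on $M$, abbreviated to $\sigma$.
\end{definition}

Nothing below depends on the sign of $\nu$, so an orientation of $\Sigma$ is not needed.

\subsection{Exponential coordinates and nilpotent approximation}

Let $p$ be regular. A smooth orthonormal frame $(X_1,\dots,X_n)$ near $p$ is \emph{adapted} if $X_1,\dots,X_{n_k}$ span $\cD^k$ at each point, for every $k$. Such frames exist by the Gram--Schmidt process, and they include the privileged orthonormal frames of \cite{DM}. We fix any one of them. The exponential coordinates of the first kind and the dilations are
\[
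F(x)=\exp(x_1X_1+\dots+x_nX_n)(p),\qquad
\delta_r x=(r^{w_1}x_1,\dots,r^{w_n}x_n).
\]
The differential $\dd F(0)$ maps the canonical basis to $X_1(p),\dots,X_n(p)$. We use this linear isometry to identify $T_pM$ with Euclidean $\R^n$. Then $\cD_p=\R^m\times\{0\}$.

The coordinates $F^{-1}$ are privileged at $p$, see \cite[Chapter~2 and Appendix~B]{Jean} or \cite{CP}. The following classical theorem therefore applies to them. For (a) see \cite[Section~5]{Bel}. For (b) see \cite[Theorem~3.5]{AGM}, \cite[Theorem~2.2]{Jean} or \cite[Section~7]{Bel}.

\begin{theorem}[Nilpotent approximation at a point]\label{th:nilp}
In the above setting the following hold.
\begin{itemize}
\item[(a)] For $1\le i\le m$, the fields $r\,(\delta_{1/r})_*(F^{-1})_*X_i$ converge in $C^\infty_{\rm loc}(\R^n)$, as $r\to0$, to complete, bracket generating vector fields of the form
\[
\widehat X_i=\partial_i+\sum_{j>m}b_{ij}(x)\,\partial_j .
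\]
The sub-Riemannian distance $\hd$ that makes them orthonormal induces the Euclidean topology and satisfies $\hd(\delta_rx,\delta_ry)=r\,\hd(x,y)$.
\item[(b)] As $r\to0$, uniformly on compact subsets of $\R^n\times\R^n$,
\[
r^{-1}d\big(F(\delta_rx),F(\delta_ry)\big)\longrightarrow\hd(x,y).
\]
\end{itemize}
\end{theorem}

The closed balls of $\hd$ are denoted by $\hB(z,t)$. They are compact, because small balls centered at $0$ are compact and $\delta_r\hB(z,t)=\hB(\delta_rz,rt)$. Their diameter is also explicit, as is well known, \cite[Proposition~2.4]{FSSC03}. Indeed, the form of the fields $\widehat X_i$ shows that the coordinate $x_1$ is $1$-Lipschitz for $\hd$ and grows at unit speed along $\widehat X_1$. The points $\exp(\pm t\widehat X_1)(z)$ lie in $\hB(z,t)$ and their first coordinates differ by $2t$, so
\begin{equation}\label{eq:diamhat}
\diam_{\hd}\hB(z,t)=2t .
\end{equation}

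\section{Spherical factor at a regular point}

Let $v\in\cD_p\setminus\{0\}$ and let $\Pi=v^\perp\subset\R^n$. We write $\lambda(E)=\cH^{n-1}_{\rm E}(\Pi\cap E)$ for the Lebesgue measure on this hyperplane.

\begin{definition}[Spherical factor, {\cite[Definition~3.1]{DM}}]\label{def:beta}
We set
\[
\beta_{d,g}(v)=\max_{z\in\hB(0,1)}\lambda\big(\hB(z,1)\big).
\]
\end{definition}

For the moment this number refers to the fixed frame. It is finite and positive, since $\hB(0,2)$ is compact and $\hB(0,1)$ is a neighborhood of $0$. The maximum exists because $z\mapsto\lambda(\hB(z,1))$ is upper semicontinuous.

As $v$ is horizontal, $\Pi=(\Pi\cap\cD_p)\oplus\cD_p^\perp$. Hence $\delta_t$ preserves $\Pi$ and acts on it with determinant $t^{Q-1}$, which gives
\begin{equation}\label{eq:scale}
\max_{z\in\hB(0,t)}\lambda\big(\hB(z,t)\big)=\beta_{d,g}(v)\,t^{Q-1}\qquad\text{for all }t>0.
\end{equation}
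Letting $t\uparrow1$ in \eqref{eq:scale}, we also see that the supremum over centers in the open unit ball gives the same value $\beta_{d,g}(v)$.

\section{Small sub-Riemannian balls containing a regular point}

We isolate the property of $F$ that will survive the flattening of the hypersurface.

\begin{definition}[Tangent chart]
A \emph{tangent chart} at $p$ is a homeomorphism $\Psi$ from an open neighborhood $V$ of $0\in\R^n$ onto an open neighborhood of $p$, such that $\Psi(0)=p$ and Theorem~\ref{th:nilp}(b) holds with $\Psi$ in place of $F$.
\end{definition}

\begin{lemma}[Comparison of balls]\label{lem:balls}
Let $\Psi$ be a tangent chart at $p$ and let $0<\ep<1/2$. For all sufficiently small $r>0$, every $q\in\B(p,r)$ has the form $q=\Psi(z)$ with $z\in\hB(0,(1+\ep)r)$, and
\begin{gather}
\Psi\big(\hB(z,(1-\ep)r)\big)\subset\B(q,r)\subset\Psi\big(\hB(z,(1+\ep)r)\big),\label{eq:sandwich}\\
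(2-3\ep)r\le\diam\B(q,r)\le2r.\label{eq:diam}
\end{gather}
Moreover, $\Psi\big(\hB(0,(1-2\ep)r)\big)\subset B(p,r)$.
\end{lemma}

\begin{proof}
Uniform convergence on $\hB(0,3)\times\hB(0,3)$ gives $r_0>0$ such that $\hB(0,3r_0)\subset V$ and, for $0<r\le r_0$,
\begin{equation}\label{eq:approx}
\big|d(\Psi(x),\Psi(y))-\hd(x,y)\big|\le\ep r\qquad\text{for all }x,y\in\hB(0,3r).
\end{equation}
Taking $y=0$ and $r=\hd(0,x)/3$, we find $d(p,\Psi(x))\ge\frac23\hd(0,x)$ on $\hB(0,3r_0)$. The image of this ball is a neighborhood of $p$. It follows that
\[
\B(p,2r)\subset\Psi\big(\hB(0,3r)\big)\qquad\text{for all small }r.
\]
Thus every $q\in\B(p,r)$ equals $\Psi(z)$ for some $z\in\hB(0,3r)$, and \eqref{eq:approx} gives $\hd(0,z)\le(1+\ep)r$. Since $\B(q,r)\subset\B(p,2r)$ and $\hB(z,(1-\ep)r)\subset\hB(0,2r)$, estimate \eqref{eq:approx} applies to all points of these two balls. This proves \eqref{eq:sandwich}. The first inclusion in \eqref{eq:sandwich}, together with \eqref{eq:diamhat} and \eqref{eq:approx}, yields $\diam\B(q,r)\ge2(1-\ep)r-\ep r$, hence \eqref{eq:diam}. The last claim is \eqref{eq:approx} with $y=0$.
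\end{proof}

\section{Spherical Federer density and area of hypersurfaces}

\subsection{Spherical measure and differentiation}\label{sect:diff}

\begin{definition}[Spherical measure and Federer density]\label{def:spherical}
For a closed ball $\B$ we set $\zeta(\B)=(\diam\B/2)^{Q-1}$. Let $\cS^{Q-1}_\eta(E)$ be the infimum of $\sum_j\zeta(\B_j)$ over the finite or countable coverings of $E$ by closed balls of diameter at most $\eta$. The \emph{spherical measure} is $\cS^{Q-1}=\sup_{\eta>0}\cS^{Q-1}_\eta$. The \emph{spherical Federer density} of $\sigma$ at $p$ is
\[
\cs^{Q-1}(\sigma,p)=\inf_{\eta>0}\,\sup\left\{\frac{\sigma(\B)}{\zeta(\B)}:\ \B\text{ closed ball},\ p\in\B,\ \diam\B<\eta\right\}.
\]
\end{definition}

The next lemma is a case of \cite[2.10.17--18]{Fed} and \cite{Mag15}. It is needed only for Theorem~\ref{th:areaIntro}.

\begin{lemma}[Density comparison]\label{lem:diff}
Let $0<t<\infty$ and let $A$ be a Borel set contained in an open set of finite $\sigma$-measure.
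\begin{itemize}
\item[(i)] If $\cs^{Q-1}(\sigma,\cdot)<t$ on $A$, then $\sigma(A)\le t\,\cS^{Q-1}(A)$.
\item[(ii)] If $\cs^{Q-1}(\sigma,\cdot)>t$ on $A$, then $\sigma(A)\ge t\,\cS^{Q-1}(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $A_k$ be the set of $p\in A$ such that $\sigma(\B)\le t\zeta(\B)$ for all closed balls $\B\ni p$ of diameter at most $1/k$. From any covering of $A$ by balls of diameter at most $1/k$, keep those that meet $A_k$. This shows that the outer measure satisfies $\sigma^*(A_k)\le t\,\cS^{Q-1}(A)$. Since $A_k\uparrow A$, we have $\sigma^*(A_k)\to\sigma(A)$.

(ii) Let $O\supset A$ be open with $\sigma(O)<\infty$, and let $0<\eta<\diam M$. Consider the closed balls $\B\subset O$ with $\diam\B<\eta$ and $\sigma(\B)>t\zeta(\B)$. Each point of $A$ lies in arbitrarily small balls of this family. By the $5r$-covering lemma there are disjoint members $\B_j=\B(q_j,r_j)$ such that every member meets some $\B_j$ and lies in the corresponding $\B(q_j,5r_j)$. They are at most countably many, and $t\sum_j\zeta(\B_j)\le\sigma(O)$. A point of $A$ outside the closed set $\B_1\cup\dots\cup\B_k$ lies in a member that misses this set. Therefore
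\[
A\subset\bigcup_{j\le k}\B_j\cup\bigcup_{j>k}\B(q_j,5r_j).
\]
By \eqref{eq:rough} we have $\diam\B(q_j,5r_j)\le10\diam\B_j$. Letting $k\to\infty$ gives $t\,\cS^{Q-1}_{10\eta}(A)\le\sigma(O)$. We conclude by letting $\eta\to0$ and using the outer regularity of finite Borel measures.
\end{proof}

\subsection{Flattening of the hypersurface and density formula}

In this subsection $p\in\Sigma$ is regular and noncharacteristic. The hyperplane $\Pi$ and the measure $\lambda$ are those associated with $v=\nu_\cD(p)$.

\begin{lemma}[Flat tangent chart]\label{lem:flat}
There are a tangent chart $\Psi\colon V\to M$ at $p$ and a continuous function $h$ on $V\cap\Pi$, with $h(0)=\|\omega(p)\|_g$, such that
\begin{equation}\label{eq:flat}
\sigma(\Psi(E))=\int_{E\cap\Pi}h\,\dd\lambda\qquad\text{for every Borel set }E\subset V.
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu(p)=ae+u$, where $a=|\nu_\cD(p)|_g>0$, $e=\nu_\cD(p)/a$ and $u\in\cD_p^\perp\subset\Pi$. Since $e$ is transversal to $T_p\Sigma$, near $0$ the set $F^{-1}(\Sigma)$ is a graph $\{y+\varphi(y)e:y\in\Pi\}$, with $\varphi$ of class $C^1$ and $\varphi(0)=0$. Its normal at $0$ is $ae+u$, so
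\begin{equation}\label{eq:grad}
\nabla\varphi(0)=-u/a\in\cD_p^\perp .
\end{equation}
For $y\in\Pi$ and $t\in\R$ near $0$, we define
\[
S(y+te)=y+(t+\varphi(y))e,\qquad\Psi=F\circ S.
\]
On a small open neighborhood $V$ of $0$, the map $\Psi$ is a $C^1$ diffeomorphism with $\Psi(V\cap\Pi)=\Sigma\cap\Psi(V)$.

Let $y$ range over a bounded subset of $\Pi$. Then $\delta_ry=O(r)$, and its component in $\cD_p^\perp$ is $O(r^2)$. By \eqref{eq:grad}, $\varphi(\delta_ry)=O(r^2)+o(r)=o(r)$. Consequently the maps
\[
S_r=\delta_{1/r}\circ S\circ\delta_r\colon\quad y+te\longmapsto y+\big(t+r^{-1}\varphi(\delta_ry)\big)e
\]
converge to the identity locally uniformly. Since $\Psi\circ\delta_r=F\circ\delta_r\circ S_r$, Theorem~\ref{th:nilp}(b) and the continuity of $\hd$ show that $\Psi$ is a tangent chart.

The restriction of $\Psi$ to $V\cap\Pi$ parametrizes $\Sigma\cap\Psi(V)$. Let $J$ be its Riemannian Jacobian. Then \eqref{eq:flat} holds with the continuous function $h=J\cdot(\|\omega\|_g|\nu_\cD|_g)\circ\Psi$. As $\dd F(0)$ is an isometry and $a^2+|u|^2=1$, formula \eqref{eq:grad} gives $J(0)=\sqrt{1+|\nabla\varphi(0)|^2}=1/a$. Hence $h(0)=\|\omega(p)\|_g$.
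\end{proof}

We now prove Theorem~\ref{th:mainIntro}, together with a limit formula that will provide the measurability of the density. Set
\[
\Theta_r(p)=\sup\big\{r^{1-Q}\sigma(\B(q,r)):\ d(p,q)<r\big\}.
\]

\begin{theorem}[Density formula]\label{th:main}
If $p\in\Sigma$ is regular and noncharacteristic, then, for any adapted orthonormal frame near $p$,
\[
\cs^{Q-1}(\sigma,p)=\lim_{r\to0}\Theta_r(p)=\|\omega(p)\|_g\,\beta_{d,g}(\nu_\cD(p)).
\]
\end{theorem}

\begin{proof}
Let $\Psi$ and $h$ be given by Lemma~\ref{lem:flat}, and set $\theta=h(0)\beta_{d,g}(\nu_\cD(p))$. Fix $0<\ep<1/2$. Let $r$ be so small that Lemma~\ref{lem:balls} applies and $|h-h(0)|\le\ep h(0)$ on $\Pi\cap\hB(0,3r)$. All the balls of $\hd$ used below lie in $\hB(0,3r)$.

If $q\in\B(p,r)$, then $q=\Psi(z)$ with $z\in\hB(0,(1+\ep)r)$. By \eqref{eq:sandwich}, \eqref{eq:flat} and \eqref{eq:scale},
\begin{equation}\label{eq:upper}
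\sigma(\B(q,r))\le(1+\ep)h(0)\,\lambda\big(\hB(z,(1+\ep)r)\big)\le(1+\ep)^Q\,\theta\,r^{Q-1}.
\end{equation}
Conversely, let $z$ attain the maximum in \eqref{eq:scale} for $t=(1-2\ep)r$. Then $q=\Psi(z)$ belongs to $B(p,r)$, and the same three formulas give
\begin{equation}\label{eq:lower}
\sigma(\B(q,r))\ge(1-\ep)h(0)\,\lambda\big(\hB(z,t)\big)\ge(1-2\ep)^Q\,\theta\,r^{Q-1}.
\end{equation}
As $\ep$ is arbitrary, $\Theta_r(p)\to\theta$. By \eqref{eq:rough}, a ball has small diameter if and only if it has small radius. By \eqref{eq:diam}, $\zeta(\B(q,r))/r^{Q-1}\to1$ as $r\to0$, uniformly for $q\in\B(p,r)$. Hence \eqref{eq:upper} and \eqref{eq:lower} also give $\cs^{Q-1}(\sigma,p)=\theta$.
\end{proof}

\begin{corollary}[Invariance of the spherical factor]
If $p$ is regular and $v\in\cD_p\setminus\{0\}$, then $\beta_{d,g}(v)$ does not depend on the adapted orthonormal frame.
\end{corollary}

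\begin{proof}
Choose a hypersurface through $p$ with tangent space $v^\perp$. By Theorem~\ref{th:main}, every frame yields the value $\cs^{Q-1}(\sigma,p)/\|\omega(p)\|_g$.
\end{proof}

\begin{rmk}
The introduction of \cite{DM} already observes that the density is an intrinsic quantity. A separate invariance theorem is needed there because the density is computed only in frames with $X_1(p)$ parallel to $\nu_\cD(p)$.
\end{rmk}

\subsection{Characteristic points and area formula}\label{sect:area}

From now on $M$ is equiregular.

\begin{proposition}[Negligibility]\label{prop:char}
Every embedded $C^1$ hypersurface $\Sigma$ satisfies $\cS^{Q-1}(C_\Sigma)=0$.
\end{proposition}

\begin{proof}
Near any of its points, $\Sigma$ is the zero set of the first coordinate $f$ of a $C^1$ chart. Shrinking the domain $U$ of the chart, we find $c>0$ with
\[
\vol\{x\in U:|f(x)|\le t\}\le ct\qquad\text{for all }t>0.
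\]
The set $C_\Sigma$ is closed in $\Sigma$, so it is a countable union of compact sets $K$, each contained in such a domain $U$. Fix one of them. By \eqref{eq:sandwich}, applied at $q$ with exponential coordinates as the chart, $\liminf_{r\to0}r^{-Q}\vol(B(q,r))>0$ at every point $q$. Hence $K$ is the union of the sets
\[
K_k=\{q\in K:\ \vol(B(q,r))\ge r^Q/k\ \text{ for }0<r<1/k\},\qquad k\ge1.
\]

Fix $k$ and $\ep>0$. The restriction of $\dd f$ to $\cD$ vanishes at the points of $K$. For small $r$, it therefore has norm at most $\ep$ on all the balls $B(q,r)$ with $q\in K$, and these balls lie in $U$. Integrating along horizontal curves from $q$ of length less than $r$, we get $|f|\le\ep r$ on $B(q,r)$.

If $r<1/k$ is this small and $q_1,\dots,q_N\in K_k$ have mutual distances at least $2r$, the balls $B(q_j,r)$ are disjoint, so $Nr^Q/k\le c\ep r$. For a maximal such family the balls $\B(q_j,2r)$ cover $K_k$, and thus
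\[
\cS^{Q-1}_{4r}(K_k)\le N(2r)^{Q-1}\le2^{Q-1}kc\ep.
\]
Letting $r\to0$ and then $\ep\to0$ proves that $\cS^{Q-1}(K_k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:areaIntro}]
We have $\sigma(C_\Sigma)=0$ by \eqref{eq:sigma}, and $\cS^{Q-1}(C_\Sigma)=0$ by Proposition~\ref{prop:char}. On $\Sigma\setminus C_\Sigma$, let $\theta$ denote the integrand of \eqref{eq:area}. It is positive and finite, and by Theorem~\ref{th:main} it equals both $\cs^{Q-1}(\sigma,\cdot)$ and $\lim_k\Theta_{1/k}$. Each set $\{\Theta_r>t\}$ is a union of open balls, so $\theta$ is a Borel function.

By countable additivity we may assume that $A\subset\Sigma\setminus C_\Sigma$ lies in an open set of finite $\sigma$-measure. For $\tau>1$, split $A$ into the Borel sets $A_k=A\cap\{\tau^k\le\theta<\tau^{k+1}\}$, with $k\in\mathbb Z$. Lemma~\ref{lem:diff} gives
\[
\tau^{k-1}\cS^{Q-1}(A_k)\le\sigma(A_k)\le\tau^{k+1}\cS^{Q-1}(A_k).
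\]
Summing over $k$, we obtain
\[
\tau^{-2}\int_A\theta\,\dd\cS^{Q-1}\le\sigma(A)\le\tau\int_A\theta\,\dd\cS^{Q-1},
\]
and \eqref{eq:area} follows as $\tau\downarrow1$.
\end{proof}

\end{document}
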